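\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal{A}}}
\newcommand{\B}{{\mathcal{B}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\D}{{\mathcal{D}}}
\newcommand{\G}{{\mathcal{G}}}
\renewcommand{\H}{{\mathcal{H}}}
\newcommand{\K}{{\mathcal{K}}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\cenv}{\mathrm{C}^*_{\mathrm{env}}}
\newcommand{\cmax}{\mathrm{C}^*_{\mathrm{max}}}
\newcommand{\cpf}{\rtimes_{\alpha}\G}
\newcommand{\cpr}{\rtimes_{\alpha}^{r}\G}
\newcommand{\hG}{\hat{\G}}
\newcommand{\ha}{\hat{\alpha}}
\newcommand{\hha}{\hat{\hat{\alpha}}}
\newcommand{\red}{\mathrm{red}}

\begin{document}

\title[Takai Duality]{A Short Proof of Takai Duality for Operator Algebras}
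\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Takai duality theorem of Katsoulis and Ramsey, including its equivariance, for arbitrary operator algebras and locally compact abelian groups. We show that the duality map is completely isometric because it is equivariant. The proof uses only basic Fourier analysis, and it assumes neither Takai duality for $\ca$-algebras nor the Stone--von Neumann Theorem. The same method identifies the $\ca$-envelope of a crossed product by an abelian group and shows that all relative crossed products by an amenable group agree.
\end{abstract}

\maketitle

\section{Introduction}

In their monograph \cite{KR}, Katsoulis and Ramsey introduced the crossed product $\A \cpf$ of a possibly non-selfadjoint operator algebra $\A$ by a locally compact group $\G$. Their general theory culminates in an extension of Takai duality \cite[Theorem 4.4]{KR}. For abelian $\G$ this gives a completely isometric isomorphism
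\begin{equation} \label{introTakai}
(\A \cpf)\rtimes_{\ha}\hG \simeq \A \otimes \K\big(L^2(\G)\big)
\end{equation}
which carries the double dual action to $\alpha \otimes \Ad \rho$. The purpose of this paper is to prove that theorem directly from the definitions.

The proofs of (\ref{introTakai}) known to us pass through the selfadjoint theorem of Takai \cite{Takai}. In \cite{KR} one first shows that $\cmax(\A\cpf) \simeq \cmax(\A)\cpf$, by disintegrating the representations of $\A\cpf$ with the help of approximate identities and multiplier algebras. One then follows a non-selfadjoint subalgebra through the four isomorphisms in the proof of Raeburn and Williams (\cite{Raeb}, \cite[Section 7.1]{Will}), the last of which comes from the Stone--von Neumann Theorem. The comparison of different $\ca$-covers rests on the maximal dilations of \cite{DrMc}. Amini, Echterhoff and Nikpey \cite[Theorem 6.1]{AEN} treat crossed products of operator spaces. They embed the space equivariantly in a $\ca$-algebra and restrict Takai's isomorphism, so that their argument takes the selfadjoint theorem as an input.

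Our proof rests on one formula. If $(\sigma, u)$ is a covariant representation and $\sigma$ is completely isometric, then
\begin{equation} \label{intronorm}
\|x\| = \sup_{\gamma \in \hG} \big\|(\sigma \rtimes u)(\ha_{\gamma}(x))\big\|, \quad x \in M_n(\A \cpf).
\end{equation}
After fixing notation in Section~\ref{prel}, we prove (\ref{intronorm}) in Section~\ref{basic}. In Section~\ref{Takai} we write down the duality map and read off its range and its equivariance from a single integral kernel. Formula (\ref{intronorm}), applied to the dual system, then shows that the map is completely isometric. No intermediate crossed products appear, and none of the results mentioned in the previous paragraph is used.

Section~\ref{further} is not needed for (\ref{introTakai}). There we obtain two other structural results of \cite{KR} by the same method. The first is the uniqueness of the crossed product by an amenable group \cite[Theorem 3.14]{KR}, which we prove without dilation theory. The second is the identity $\cenv(\A\cpf) \simeq \cenv(\A)\cpf$ for abelian groups \cite[Theorem 3.23]{KR}, which we prove without classifying the ideals invariant under the dual action.

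Our ingredients are classical. The compression argument of Lemma~\ref{compress} is the usual one for spatial tensor products and discrete reduced crossed products \cite[Propositions 3.3.11 and 4.1.5]{BO}, and the corresponding statement for operator spaces appears in \cite[Section 5]{AEN}. Lemma~\ref{Fell} is Fell's absorption principle, which is also combined with the Fourier transform in the spatial proofs of the selfadjoint theorem (\cite{Takai}, \cite[Section 7.9]{Ped}). For $\ca$-algebras, Corollary~\ref{unique} is a familiar form of gauge invariant uniqueness; compare \cite{QR}. The duality map is the usual one, and its formula can be found in \cite[Section 2]{KR2}. Our contribution is to observe that (\ref{intronorm}) has an elementary proof for all operator algebras, and that it replaces the machinery in each of the three theorems.

\section{Preliminaries} \label{prel}

An \textit{operator algebra} is a norm closed subalgebra of some $B(\H)$, and a \textit{representation} is a completely contractive homomorphism into some $B(\H)$. We do not require approximate identities, non-degeneracy or separability. Maps are applied to matrices entrywise, without change of notation.

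A \textit{dynamical system} $(\A, \G, \alpha)$ is a point-norm continuous action $\alpha$ of a locally compact group $\G$ on an operator algebra $\A$ by completely isometric automorphisms. Integrals are taken with respect to left Haar measure. The space $C_c(\G, \A)$ is an algebra under
\[
(f * g)(s) = \int f(t)\alpha_t\big(g(t^{-1}s)\big)\,dt.
\]
The functions $z \otimes a \colon s \mapsto z(s)a$, with $z \in C_c(\G)$ and $a \in \A$, span an $L^1$-dense subspace. A \textit{covariant representation} $(\pi, u)$ consists of a representation $\pi$ of $\A$ and a strongly continuous unitary representation $u$ of $\G$ on the same space, with $u_s\pi(a)u_s^* = \pi(\alpha_s(a))$. Its \textit{integrated form} is the homomorphism
\[
(\pi \rtimes u)(f) = \int \pi(f(s))u_s \,ds, \quad f \in C_c(\G, \A).
\]
The \textit{crossed product} $\A \cpf$ is the completion of $C_c(\G, \A)$ for the matrix norms
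\begin{equation} \label{fullnorm}
\|f\| = \sup_{(\pi, u)} \|(\pi \rtimes u)(f)\| \leq \|f\|_1, \quad f \in C_c(\G, M_n(\A)).
\end{equation}
Thus every $\pi \rtimes u$ extends to a representation of $\A\cpf$.

This is the full crossed product of \cite{KR}, which is defined there as the closure of $C_c(\G, \A)$ in $\cmax(\A)\cpf$. Indeed, by the definition of $\cmax(\A)$, the representations of $\A$ are exactly the restrictions of the $*$-representations of $\cmax(\A)$. The covariance relation is an equality of two $*$-homomorphisms, so it holds on $\cmax(\A)$ as soon as it holds on the generating set $\A$. For a $\ca$-algebra we recover the usual full crossed product.

Let $L^2(\G, \H) = \H \otimes L^2(\G)$ be the completion of $C_c(\G, \H)$ and let $(\lambda_s\xi)(t) = \xi(s^{-1}t)$. A representation $\pi$ of $\A$ on $\H$ gives the covariant representation $(\bar{\pi}, I \otimes \lambda)$ on $L^2(\G, \H)$, where $(\bar{\pi}(a)\xi)(t) = \pi(\alpha_t^{-1}(a))\xi(t)$. Its integrated form is the \textit{regular representation} $\Lambda_{\pi}$, given by
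\begin{equation} \label{regular}
\big(\Lambda_{\pi}(f)\xi\big)(t) = \int \pi\big(\alpha_t^{-1}(f(s))\big)\xi(s^{-1}t)\,ds.
\end{equation}

Now let $\G$ be abelian. We need three facts from Fourier analysis \cite[Theorems 1.6.1, 1.7.2 and 1.2.4]{Rudin}.
\begin{itemize}
\item[(F1)] The Fourier transform is a unitary from $L^2(\G)$ onto $L^2(\hG)$ which turns $\lambda_s$ into multiplication by $\gamma \mapsto \overline{\gamma(s)}$.
\item[(F2)] Evaluation of characters identifies $\G$ with the dual group of $\hG$.
\item[(F3)] The functions $\hat{w}(t) = \int w(\gamma)\overline{\gamma(t)}\,d\gamma$, $w \in C_c(\hG)$, form a dense subspace of $C_0(\G)$.
\end{itemize}
The \textit{dual action} is defined by $\ha_{\gamma}(f)(s) = \overline{\gamma(s)}f(s)$, $\gamma \in \hG$. It preserves the norms (\ref{fullnorm}) because $(\pi, u) \mapsto (\pi, \overline{\gamma}u)$ permutes the covariant representations. Since $\gamma \mapsto \ha_{\gamma}(f)$ is $L^1$-continuous, $(\A\cpf, \hG, \ha)$ is again a dynamical system. By (F2), its own dual action $\hha$ is an action of $\G$, given by
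\[
\hha_r(F)(\gamma) = \overline{\gamma(r)}F(\gamma), \quad F \in C_c(\hG, \A\cpf), \ r \in \G.
\]

\section{Regular Representations and the Dual Action} \label{basic}

We begin with two lemmas which hold for any dynamical system $(\A, \G, \alpha)$. In both, $f \in C_c(\G, M_n(\A))$.

\begin{lemma} \label{compress}
If $\pi$ and $\sigma$ are representations of $\A$ and $\sigma$ is completely isometric, then $\|\Lambda_{\pi}(f)\| \leq \|\Lambda_{\sigma}(f)\|$.
\end{lemma}

\begin{proof}
Let $\pi$ act on $\H$ and let $E \subseteq C_c(\G)$ be a finite dimensional subspace with orthonormal basis $\xi_1, \dots, \xi_m$. By (\ref{regular}), the compression of $\Lambda_{\pi}(f)$ to $\H^n \otimes E$ is the matrix $[\pi(a_{ij})]$, where
\[
a_{ij} = \iint \overline{\xi_i(t)}\,\xi_j(s^{-1}t)\,\alpha_t^{-1}(f(s))\,ds\,dt \in M_n(\A)
\]
does not depend on $\pi$. Hence
\[
\|[\pi(a_{ij})]\| \leq \|[a_{ij}]\| = \|[\sigma(a_{ij})]\| \leq \|\Lambda_{\sigma}(f)\|.
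\]
The subspaces $E$ form a directed family with dense union in $L^2(\G)$, so the supremum of the left side over all $E$ is $\|\Lambda_{\pi}(f)\|$.
\end{proof}

\begin{lemma} \label{Fell}
If $(\pi, u)$ is a covariant representation on $\H$, then $\Lambda_{\pi}(f)$ is unitarily equivalent to $\int \pi(f(s))u_s \otimes \lambda_s \,ds$.
\end{lemma}

\begin{proof}
The unitary $(W\xi)(t) = u_t\xi(t)$ on $L^2(\G, \H)$ satisfies $W\bar{\pi}(a)W^* = \pi(a) \otimes I$ and $W(I \otimes \lambda_s)W^* = u_s \otimes \lambda_s$.
\end{proof}

We can now compute the norm of a crossed product by an abelian group.

\begin{theorem} \label{norm}
Let $(\A, \G, \alpha)$ be a dynamical system with $\G$ abelian and let $\sigma$ be a completely isometric representation of $\A$.
\begin{itemize}
\item[(i)] $\Lambda_{\sigma}$ is completely isometric on $\A\cpf$.
\item[(ii)] If $(\sigma, u)$ is a covariant representation, then
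\[
\|x\| = \sup_{\gamma \in \hG} \big\|(\sigma \rtimes u)(\ha_{\gamma}(x))\big\|, \quad x \in M_n(\A \cpf).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Let $(\pi, u)$ be any covariant representation and let $f \in C_c(\G, M_n(\A))$. By Lemma~\ref{Fell} and (F1), $\Lambda_{\pi}(f)$ is unitarily equivalent to multiplication by the bounded, norm continuous function
\[
\hG \ni \gamma \longmapsto \int \overline{\gamma(s)}\pi(f(s))u_s\,ds = (\pi \rtimes u)(\ha_{\gamma}(f)).
\]
Since Haar measure has full support,
\begin{equation} \label{fibres}
\|\Lambda_{\pi}(f)\| = \sup_{\gamma \in \hG}\big\|(\pi \rtimes u)(\ha_{\gamma}(f))\big\|.
\end{equation}
Taking $\gamma = 1$ and using Lemma~\ref{compress}, we get
\[
\|(\pi \rtimes u)(f)\| \leq \|\Lambda_{\pi}(f)\| \leq \|\Lambda_{\sigma}(f)\| \leq \|f\|.
\]
The supremum over $(\pi, u)$ gives $\|\Lambda_{\sigma}(f)\| = \|f\|$, which proves (i). Now (\ref{fibres}) with $\pi = \sigma$ gives (ii) for $x = f$. The general case follows by density, as the right side of (ii) is a seminorm dominated by $\|x\|$.
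\end{proof}

\begin{corollary} \label{unique}
Let $(\A, \G, \alpha)$ be a dynamical system with $\G$ abelian and let $(\sigma, u)$ be a covariant representation with $\sigma$ completely isometric. Assume that for each $\gamma \in \hG$ there is a complete contraction $\beta_{\gamma}$, defined on the range of $\sigma \rtimes u$, so that
\[
(\sigma \rtimes u)\circ \ha_{\gamma} = \beta_{\gamma} \circ (\sigma \rtimes u).
\]
Then $\sigma \rtimes u$ is completely isometric.
\end{corollary}

\begin{proof}
Every term of the supremum in Theorem~\ref{norm}(ii) is at most $\|(\sigma \rtimes u)(x)\|$.
\end{proof}

\section{Takai Duality} \label{Takai}

Let $(\A, \G, \alpha)$ be a dynamical system with $\G$ abelian, and assume that $\A \subseteq B(\H)$ completely isometrically. Write $\K = \K(L^2(\G))$ for the compact operators. The spatial tensor product $\A \otimes \K$ is the closed span of the elementary tensors in $B(L^2(\G, \H))$. It does not depend on the embedding of $\A$, and the choice $\A \subseteq \cenv(\A) \subseteq B(\H)$ gives the description used in \cite{KR}. With $(\rho_r\xi)(t) = \xi(tr)$, the maps $\alpha_r \otimes \Ad\rho_r$, $r \in \G$, are completely isometric automorphisms of $\A \otimes \K$.

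We describe $\A \otimes \K$ by integral operators. For $k \in C_c(\G \times \G, \A)$ let
\[
(T_k\xi)(t) = \int k(t, y)\xi(y)\,dy.
\]
The Cauchy--Schwarz inequality gives
\[
\|T_k\| \leq \|k\|_2 \equiv \Big(\iint \|k(t,y)\|^2\,dt\,dy\Big)^{1/2}.
\]
The kernels $k(t, y) = z(t)g(y)a$, with $z, g \in C_c(\G)$ and $a \in \A$, span a $\|\cdot\|_2$-dense subspace of $C_c(\G \times \G, \A)$. For such a kernel, $T_k$ is the tensor product of $a$ and a rank one operator, and these tensors span a dense subspace of $\A \otimes \K$. Consequently $\{T_k \mid k \in C_c(\G \times \G, \A)\}$ is a dense subspace of $\A \otimes \K$. Furthermore
\begin{equation} \label{shift}
(\alpha_r \otimes \Ad\rho_r)(T_k) \ \text{ has kernel } \ (t, y) \longmapsto \alpha_r\big(k(tr, yr)\big),
\end{equation}
since this is true for the above kernels and both sides are $\|\cdot\|_2$-continuous in $k$.

\begin{theorem}[Takai duality, {\cite[Theorem 4.4]{KR}}] \label{main}
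Let $(\A, \G, \alpha)$ be a dynamical system with $\G$ abelian. There is a completely isometric isomorphism
\[
\Phi \colon (\A\cpf)\rtimes_{\ha}\hG \longrightarrow \A \otimes \K\big(L^2(\G)\big)
\]
satisfying $\Phi \circ \hha_r = (\alpha_r \otimes \Ad\rho_r)\circ\Phi$ for all $r \in \G$.
\end{theorem}

\begin{proof}
Let $\Lambda$ be the regular representation of $\A\cpf$ associated with the inclusion $\A \subseteq B(\H)$. It is completely isometric by Theorem~\ref{norm}(i). Let $M_g$ denote multiplication by a scalar function $g$ on $L^2(\G, \H)$ and set $v_{\gamma} = M_{\overline{\gamma}}$, $\gamma \in \hG$. By (\ref{regular}),
\[
v_{\gamma}\Lambda(f)v_{\gamma}^* = \Lambda(\ha_{\gamma}(f)), \quad f \in C_c(\G, \A),
\]
so $(\Lambda, v)$ is a covariant representation of $(\A\cpf, \hG, \ha)$. Define $\Phi = \Lambda \rtimes v$. The elements $w \otimes f$, with $w \in C_c(\hG)$ and $f \in C_c(\G, \A)$, span a dense subspace of the iterated crossed product, and
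\begin{equation} \label{Phi}
\Phi(w \otimes f) = \Lambda(f)\int w(\gamma)v_{\gamma}\,d\gamma = \Lambda(f)M_{\hat{w}}.
\end{equation}
For $g \in C_c(\G)$, the substitution $y = s^{-1}t$ in (\ref{regular}) shows that
\begin{equation} \label{kernel}
\Lambda(f)M_g \ \text{ has kernel } \ (t, y) \longmapsto \alpha_t^{-1}\big(f(ty^{-1})\big)g(y).
\end{equation}

\vspace{.08in}
\noindent\textit{Claim 1:} The range of $\Phi$ is a dense subspace of $\A \otimes \K$.

\vspace{.05in}
\noindent By (\ref{Phi}) and (F3), the closure of the range is the closed span of the operators in (\ref{kernel}). Their kernels are the images of the functions $(s, y) \mapsto f(s)g(y)$ under the map
\[
(Sk)(t, y) = \alpha_t^{-1}\big(k(ty^{-1}, y)\big).
\]
This is a $\|\cdot\|_2$-isometric linear bijection of $C_c(\G \times \G, \A)$, with inverse $(S^{-1}k)(s, y) = \alpha_{sy}(k(sy, y))$. The functions $f(s)g(y)$ span a $\|\cdot\|_2$-dense subspace, and hence so do the kernels in (\ref{kernel}). The claim follows from our description of $\A \otimes \K$.

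\vspace{.08in}
\noindent\textit{Claim 2:} $\Phi \circ \hha_r = (\alpha_r \otimes \Ad\rho_r)\circ\Phi$ for all $r \in \G$.

\vspace{.05in}
\noindent Write $g^r(y) = g(yr)$. Applying (\ref{shift}) to the kernel in (\ref{kernel}), and noting that $\alpha_r\alpha_{tr}^{-1} = \alpha_t^{-1}$, we obtain
\[
(\alpha_r \otimes \Ad\rho_r)\big(\Lambda(f)M_g\big) = \Lambda(f)M_{g^r}.
\]
This holds for $g \in C_c(\G)$ and so, by continuity, for $g \in C_0(\G)$. On the other hand $\hha_r(w \otimes f) = w' \otimes f$, where $w'(\gamma) = \overline{\gamma(r)}w(\gamma)$, and $\widehat{w'} = (\hat{w})^r$. The claim now follows from (\ref{Phi}).

\vspace{.08in}
By Claim 2, Corollary~\ref{unique} applies to the system $(\A\cpf, \hG, \ha)$ and its covariant representation $(\Lambda, v)$. Hence $\Phi$ is completely isometric. In particular its range is closed, and by Claim 1 it equals $\A \otimes \K$.
\end{proof}

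\section{Amenable Groups and the $\ca$-envelope} \label{further}

A \textit{$\ca$-cover} of $\A$ is a $\ca$-algebra $\C$ together with a completely isometric homomorphism of $\A$ onto a generating subalgebra of $\C$. We regard this homomorphism as an inclusion. The cover is \textit{$\alpha$-admissible} if $\alpha$ extends to an action on $\C$ by $*$-automorphisms; such an extension is continuous because it is continuous on generators. The reduced crossed product $\C\cpr$ is then the completion of $C_c(\G, \C)$ for the norm $\|\Lambda_{\sigma}(\cdot)\|$, where $\sigma$ is a faithful $*$-representation of $\C$. The closures of $C_c(\G, \A)$ in $\C\cpf$ and in $\C\cpr$ are the relative crossed products of \cite{KR}.

Recall that $\G$ is amenable if and only if there is a net of unit vectors $\xi_i \in L^2(\G)$ with $\langle \lambda_s\xi_i, \xi_i\rangle \to 1$ uniformly on compact sets \cite[Appendix G.3]{BHV}.

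\begin{theorem}[{\cite[Theorem 3.14 and Corollary 3.16]{KR}}] \label{amenable}
Let $(\A, \G, \alpha)$ be a dynamical system and let $\C$ be an $\alpha$-admissible $\ca$-cover of $\A$. The matrix norms which $C_c(\G, \A)$ inherits from $\C\cpr$ do not depend on $\C$. If $\G$ is amenable, they agree with those inherited from $\C\cpf$ and from $\A\cpf$.
\end{theorem}

\begin{proof}
Let $f \in C_c(\G, M_n(\A))$. By Lemma~\ref{compress}, the number $\|f\|_{\red} \equiv \|\Lambda_{\sigma}(f)\|$ is the same for all completely isometric representations $\sigma$ of $\A$. This is the first assertion. Since covariant representations of $\C$ restrict to $\A$, we also have
\[
\|f\|_{\red} \leq \|f\|_{M_n(\C\cpf)} \leq \|f\|.
\]
Now let $\G$ be amenable and let $(\pi, u)$ be a covariant representation of $(\A, \G, \alpha)$ on $\H$. The compressions of the operator in Lemma~\ref{Fell} to $\H^n \otimes \xi_i$ are
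\[
\int \langle \lambda_s\xi_i, \xi_i\rangle\,\pi(f(s))u_s\,ds,
\]
and they converge in norm to $(\pi \rtimes u)(f)$. Hence $\|(\pi \rtimes u)(f)\| \leq \|\Lambda_{\pi}(f)\| \leq \|f\|_{\red}$, and so $\|f\| \leq \|f\|_{\red}$.
\end{proof}

Every operator algebra $\A$ has a \textit{$\ca$-envelope} \cite[Proposition 4.3.5]{BLM}. This is a $\ca$-cover $\cenv(\A)$ onto which every other $\ca$-cover maps by a $*$-homomorphism fixing $\A$. By this property, each completely isometric automorphism of $\A$ extends uniquely to a $*$-automorphism of $\cenv(\A)$. Also, a $*$-representation of $\cenv(\A)$ which is completely isometric on $\A$ has a left inverse, and so it is faithful.

We need one fact about crossed product $\ca$-algebras: each of their non-degenerate $*$-representations is the integrated form of a covariant representation \cite[Proposition 2.40]{Will}. The idea of using the dual action in the next proof comes from \cite{KR}, and an estimate similar to (\ref{estimate}) appears in the proof of \cite[Theorem 4.3]{AEN}.

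\begin{theorem}[{\cite[Theorem 3.23]{KR}}] \label{envelope}
Let $(\A, \G, \alpha)$ be a dynamical system with $\G$ abelian. Then
\[
\cenv(\A)\cpf \simeq \cenv(\A\cpf)
\]
via a $*$-isomorphism which fixes $C_c(\G, \A)$.
\end{theorem}

\begin{proof}
Set $\C = \cenv(\A)$ and $\B = \A\cpf$, and let $\sigma$ be a faithful $*$-representation of $\C$. Theorem~\ref{norm}(i), applied to both $\A$ and $\C$, shows that $\B \subseteq \C\cpf$ completely isometrically. Fix a net of non-negative functions $z_i \in C_c(\G)$ with integral $1$, whose supports shrink to the identity.

We first check that $\B$ generates $\C\cpf$. Consider the closed subspace
\[
\D = \{c \in \C \mid z \otimes c \in \ca(\B) \text{ for all } z \in C_c(\G)\}.
\]
It contains $\A$. It contains $\A^*$, because $(z \otimes a^*)^*$ is the $\A$-valued function $s \mapsto \overline{z(s^{-1})}\alpha_s(a)$. It is closed under products, because $(z_i \otimes c)*(z \otimes d) \to z \otimes cd$ in the $L^1$-norm. Hence $\D = \C$ and $\ca(\B) = \C\cpf$.

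There is therefore a $*$-epimorphism $q \colon \C\cpf \to \cenv(\B)$ fixing $\B$. Represent $\cenv(\B)$ faithfully and non-degenerately, and write $q = \pi \rtimes u$. For $a \in M_n(\A)$, the operators $\Lambda_{\sigma}(z_i \otimes a)$ converge strongly to $\bar{\sigma}(a)$, which has norm $\|a\|$. Since $q$ is completely isometric on $\B$,
\begin{equation} \label{estimate}
\|a\| \leq \liminf_i \|z_i \otimes a\| = \liminf_i \Big\|\pi(a)\int z_i(s)u_s\,ds\Big\| \leq \|\pi(a)\|.
\end{equation}
Thus $\pi$ is completely isometric on $\A$, and so it is faithful on $\C$.

Finally, each automorphism $\ha_{\gamma}$ of $\B$ extends to a $*$-automorphism $\beta_{\gamma}$ of $\cenv(\B)$. The $*$-homomorphisms $q \circ \ha_{\gamma}$ and $\beta_{\gamma} \circ q$ agree on $\B$ and hence on $\C\cpf$. By Corollary~\ref{unique}, applied to $(\C, \G, \alpha)$, the map $q$ is injective.
\end{proof}

\section{Concluding Remarks}

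The algebras in \cite{KR} are assumed to have contractive approximate identities. The proofs above show that this assumption can be dropped from Theorems~\ref{main}, \ref{amenable} and \ref{envelope}. They also recover the selfadjoint results on which the earlier arguments relied. When $\A$ is a $\ca$-algebra, Theorem~\ref{main} is Takai's theorem. When $\A = \mathbb{C}$, it is the Stone--von Neumann Theorem for abelian groups.

The commutativity of $\G$ is essential to our proof of Theorem~\ref{envelope}, since it provides the automorphisms $\ha_{\gamma}$ which pass to the $\ca$-envelope. The reduced identity $\cenv(\A\cpr) \simeq \cenv(\A)\cpr$ was proved for discrete groups by Katsoulis \cite{Kat}. Dor-On and Thompson \cite{DT} prove it for approximately unital algebras and locally compact groups, provided that $\cenv(\A)$ has a faithful covariant representation with the unique extension property. They leave the general case open, and our method does not settle it.

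\end{document}
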